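# Maximal Boxes for Faster Inclusion Checking of Tree Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

The subset construction decides inclusion in the language of an $n$-state nondeterministic tree automaton in time about $2^{rn}$, where $r$ is the largest rank of a symbol. Antichains and simulations speed it up in practice but leave this bound unchanged. We show that the bound can be improved exponentially for every $r\ge2$. On binary trees, inclusion, universality and equivalence are decidable deterministically in time $O(3.99^n)$ times the input size, in place of $4^n$.

The algorithm replaces the transition table of the determinised automaton by a smaller set of rules, called maximal boxes. We prove that their number is exactly the worst-case number of rules needed for complementation. We also show, under the Strong Exponential Time Hypothesis, that no such improvement exists for word automata, even over two letters. Under this hypothesis, the base of the subset construction is thus optimal for rank one and for no larger rank.

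**Keywords.** Tree automata, finite automata, language inclusion, universality, complementation, subset construction, antichain, maximal independent set, exponential time.

## 1 Introduction

Testing whether $L(\mathcal A)\subseteq L(\mathcal B)$ is a basic operation of automata-based verification. The classical solution determinises $\mathcal B$ [TW68]. If $\mathcal B$ has $n$ states, this gives up to $2^n$ sets of states, called macro-states. For trees, the main cost lies in the rules, since a symbol of rank $r$ has to be applied to $2^{rn}$ tuples of macro-states.

Much work has gone into avoiding this cost. Antichain algorithms discard macro-states subsumed by others [DDHR06, BHH+08], and simulations strengthen the subsumption [ACH+10]. Holík's thesis [Hol10] develops both techniques for tree automata and suggests downward algorithms as a way of avoiding the combination of tuples. Downward algorithms appear in [HVP05, HLŠV11], and compact representations of the determinised table in [GAK15]. These methods are often fast. To our knowledge, none of them has a worst-case bound with a base below $2^r$.

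### 1.1 Goals of the Paper

We ask whether the exponential cost of the subset construction is inherent in the inclusion problem, and we answer this for every rank. We do not determine the optimal base for trees.

### 1.2 An Overview of Achieved Results

**Inclusion checking for tree automata.** A box consists of macro-states for the children of a node, together with a set of states that cannot be reached from them. It suffices to consider boxes that are maximal in all components at once. We show that their number is at most $\gamma_r^n$, for an optimal constant $\gamma_r$ satisfying

$$3.359<\gamma_2\le3.98,\qquad \gamma_r\le3.98\cdot2^{r-2}\ \ (r\ge2),\qquad \limsup_{r\to\infty}\gamma_r/2^r<0.88$$

(Theorem 1). Inclusion is decidable deterministically in time $O((|\mathcal A|+|\mathcal B|)(\gamma_r+\varepsilon)^n)$ for every $\varepsilon>0$ (Theorem 3). The running time depends on the true value of $\gamma_r$, so any better estimate of it applies to the same algorithm.

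**The cost of complementation.** Maximal boxes are the rules of a complement automaton with $\varepsilon$-rules. In the worst case, no complement automaton has fewer rules for a symbol of rank $r\ge 2$, however many states it uses (Theorem 2).

**Lower bounds for words and large ranks.** Under the Strong Exponential Time Hypothesis (SETH), universality of word automata over two letters has no $O((2-\varepsilon)^n)$ algorithm (Theorem 4). Conditional bounds for this problem were studied in [FK17], and the best SETH bound known to us was $2^{n/(2+\varepsilon)}$ [BMO23]. Under SETH, it is also impossible to save a fixed fraction of the exponent $rn$ for all ranks (Theorem 5).

### 1.3 Plan of the Paper

Section 2 introduces boxes and the cited tools. Section 3 counts maximal boxes. Section 4 treats complementation and inclusion. Section 5 proves the lower bounds, and Section 6 discusses what remains open.

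## 2 Preliminaries

**Tree automata.** A tree automaton (TA) $\mathcal B=(\Sigma,Q,\Delta,F)$ has rules $(q_1,\dots,q_r)\xrightarrow{a}q$, where $a\in\Sigma$ has rank $r$. For $S_1,\dots,S_r\subseteq Q$, let $\mathit{Post}_a(S_1,\dots,S_r)$ be the set of targets of the $a$-rules with left-hand side in $S_1\times\dots\times S_r$. The set of states reached by a tree is

$$\mathcal B(a(t_1,\dots,t_r))=\mathit{Post}_a(\mathcal B(t_1),\dots,\mathcal B(t_r)).$$

A tree $t$ is accepted if $\mathcal B(t)\cap F\neq\emptyset$. Complement automata may also have $\varepsilon$-rules $p\to q$, which change the state without reading a symbol. We write $|\mathcal B|$ for the total number of symbols, states and rules. The largest rank is a constant, and running times refer to a RAM whose words can hold an address.

**Boxes.** A *box* of a symbol $a$ of rank $r$ is a tuple $(S_1,\dots,S_r,U)$ of subsets of $Q$ with

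$$\mathit{Post}_a(S_1,\dots,S_r)\cap U=\emptyset .$$

It is *maximal* if no component can be enlarged. We denote the set of maximal boxes of $a$ by $\mathit{Box}(a)$.

Take $r+1$ disjoint copies of $Q$, called *parts*, and regard every $a$-rule as an edge with one vertex in each part. A set of vertices is *independent* if it contains no edge. The maximal boxes are exactly the maximal independent sets of this hypergraph. For $r=2$ they are known as triadic concepts of the complementary relation [LW95].

Let $\beta_r(n)$ be the largest possible size of $\mathit{Box}(a)$ when $|Q|=n$. Taking disjoint unions gives $\beta_r(m+n)\ge\beta_r(m)\beta_r(n)$. By Fekete's lemma, the limit

$$\gamma_r=\lim_{n\to\infty}\beta_r(n)^{1/n}$$

exists, and $\beta_r(n)\le\gamma_r^n$ for all $n$. A perfect matching shows that $\gamma_1\ge2$. Adding a new part, and putting one fixed vertex of it into all edges, shows that $\beta_r(n)\le\beta_{r+1}(n)$.

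**Sparsification and SETH.** We use the following result of Impagliazzo, Paturi and Zane [IPZ01]. They state it for hitting sets, the complements of independent sets.

**Sparsification Lemma.** *For all $k$ and $\delta>0$, there are a constant $C$ and an algorithm with the following property. Given a hypergraph $H$ with $N$ vertices and edges of size at most $k$, it computes in time $2^{\delta N}\mathrm{poly}(N)$ at most $2^{\delta N}$ hypergraphs on the same vertices. Each has at most $CN$ edges, all of size at most $k$. A set is independent in $H$ if and only if it is independent in at least one of them.*

The same paper proves the corresponding statement for $k$-CNF formulas, with clauses in place of edges and satisfying assignments in place of independent sets. SETH [IP01] states that for every $\varepsilon>0$ there is a $k$ such that $k$-SAT on $N$ variables has no $O((2-\varepsilon)^N)$ algorithm.

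## 3 Counting Maximal Boxes

Any $r$ components of a maximal box determine the remaining one, so $\gamma_r\le2^r$. This section shows that the inequality is strict for $r\ge2$.

**Theorem 1.**

1. *$\gamma_2>3.359$, and $\beta_2(n)\le3.98^n$ for all $n$.*
2. *$\gamma_r\le3.98\cdot2^{r-2}$ for all $r\ge2$.*
3. *$\limsup_{r\to\infty}\gamma_r/2^r\le2e^{-\pi^2/12}<0.88$.*

The bound $1.6702^N$ for arbitrary 3-uniform hypergraphs on $N$ vertices [LT08] does not help here, because $1.6702^3>4$. The closest earlier work is by Bazin, Beaudou, Kahn and Khoshkhah [BBKK18], and the lower bound in Theorem 1 is theirs. They also state an upper bound that would give $\gamma_2<3.384$. We cannot use it. It is deduced from their Theorem 11, which bounds the number of minimal hitting sets by $1.8393^{N-|Z|}$ when a part $Z$ is itself a minimal hitting set. That theorem is false.

**Example 1.** Let $|X|=|Y|=3$ and $Z=X\times Y$, with an edge $\{x,y,(x,y)\}$ for each pair. For all nonempty $S\subseteq X$ and $T\subseteq Y$, the set $S\cup T\cup(Z\setminus(S\times T))$ is maximal independent. This gives $49$ minimal hitting sets, whereas $1.8393^6<39$. ∎

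Our proof describes a random experiment that produces each maximal independent set with probability at least $c^{-n}$, so there are at most $c^n$ such sets. Counting by a random order of the vertices is in the spirit of the satisfiability coding lemma [PPZ99].

### 3.1 The Sampling Algorithm

Suppose that we try to guess a maximal independent set $M$ by adding vertices in random order. Two things help. First, every vertex outside $M$ lies in an edge whose other vertices belong to $M$, and it cannot be added by mistake once these are present. Second, once all parts but one have been guessed, the last part is determined. To profit from both, we treat all parts alike for a while and then postpone one of them.

Let $\lambda:[0,1)\to(0,\infty)$ be continuous and put $\Lambda(x)=\int_0^x\lambda$. At most one part is declared *late*. Its vertices have a common deadline $s_v<1$, and all other vertices have deadline $s_v=1$.

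**Algorithm 1: Sampling an independent set**

1. For each vertex $v$, independently draw a time $T_v$. It has density $\lambda(x)e^{-\Lambda(x)}$ on $[0,s_v)$ and equals $\infty$ with the remaining probability $e^{-\Lambda(s_v)}$.
2. Start with $I=\emptyset$. Visit the vertices with finite times in increasing order of time, and add each to $I$ if $I$ remains independent.
3. Visit the vertices of the late part, and add each to $I$ if $I$ remains independent. Return $I$.

### 3.2 The Probability of Sampling a Given Set

Fix a maximal independent set $M$. For each $v\notin M$, choose a *witness* $W_v\subseteq M$ such that $W_v\cup\{v\}$ is an edge. With $0\ln0=0$, define the *cost* of a vertex as

$$
c(v)=
\begin{cases}
\displaystyle\int_0^{s_v}\big((1-x)\lambda(x)-\ln\lambda(x)\big)\,dx+(1-s_v)\ln(1-s_v), & v\in M,\\[3mm]
\displaystyle\int_0^{s_v}\lambda(x)\Big(1-\prod_{u\in W_v}\min(x,s_u)\Big)\,dx, & v\notin M.
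\end{cases}
$$

These integrals are finite for the functions $\lambda$ that we use.

**Lemma 3.1.** *Algorithm 1 returns $M$ with probability at least $\exp(-\sum_v c(v))$.*

*Proof.* For $v\notin M$, let $\tau_v=\max_{u\in W_v}T_u$. Consider two conditions:

- (i) Every vertex of $M$ outside the late part has a finite time.
- (ii) Every $v\notin M$ has $T_v=\infty$ or $T_v>\tau_v$.

Under (ii), the invariant $I\subseteq M$ holds in step 2. Indeed, every visited vertex of $M$ is added, and every other visited vertex finds its witness already in $I$. Under (i), step 3 starts with all of $M$ outside the late part in $I$. The witness of a late vertex avoids the late part. Hence step 3 adds exactly the missing vertices of $M$, and the output is $M$.

Given the times of the vertices in $M$, condition (ii) has probability

$$G=\prod_{v\notin M}e^{-\Lambda(\min(\tau_v,s_v))}.$$

Let $\nu$ be a second distribution of the times of the vertices in $M$. Under $\nu$, each $T_v$ is drawn independently and uniformly from $[0,1)$, and is replaced by $\infty$ if it is at least $s_v$. Condition (i) then always holds. The ratio of the true distribution of $T_v$ to the new one is

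$$R_v=\lambda(T_v)e^{-\Lambda(T_v)}\ \text{ if }T_v<\infty,\qquad R_v=\frac{e^{-\Lambda(s_v)}}{1-s_v}\ \text{ otherwise.}$$

By Jensen's inequality, the probability of (i) and (ii) is

$$\mathbb E_\nu\Big[G\prod_{v\in M}R_v\Big]\ \ge\ \exp\Big(\mathbb E_\nu\ln G+\sum_{v\in M}\mathbb E_\nu\ln R_v\Big).$$

For any random time $T$, we have $\mathbb E\,\Lambda(\min(T,s))=\int_0^s\lambda(x)\Pr[T>x]\,dx$. For $x<s_v$, the distribution $\nu$ gives

$$\Pr[T_v>x]=1-x\quad(v\in M),\qquad \Pr[\tau_v>x]=1-\prod_{u\in W_v}\min(x,s_u)\quad(v\notin M).$$

Substituting yields $\mathbb E_\nu\ln R_v=-c(v)$ for $v\in M$, and $\mathbb E_\nu\ln G=-\sum_{v\notin M}c(v)$. ∎

### 3.3 The Choice of Parameters

*Proof of Theorem 1.*

**The upper bound for rank two.** Let $\kappa=1.37$ and $\lambda(x)=\kappa/(3-2x)$. Choose the late part uniformly among the three parts and give it the deadline $1/3$. We sum the cost of a fixed vertex over the three choices. Put $\ell_1=\ln(9/7)$ and $\ell_2=\ln(7/3)$.

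A vertex outside $M$ is late once. In the other two choices, exactly one vertex of its witness is late. Its total cost is therefore

$$
\begin{aligned}
c_{\rm out}&=3\int_0^{1/3}\lambda(x)(1-x^2)\,dx+2\int_{1/3}^1\lambda(x)\Big(1-\frac x3\Big)\,dx\\
&=\kappa\Big(\frac{19}{18}-\frac{15}{8}\ell_1+\frac12\ell_2\Big)=1.3809\ldots
\end{aligned}
$$

For a vertex in $M$, write $g(x)=(1-x)\lambda(x)-\ln\lambda(x)$. Its total cost is

$$
\begin{aligned}
c_{\rm in}&=2\int_0^1g+\int_0^{1/3}g+\frac23\ln\frac23\\
&=\kappa\Big(\frac76-\frac34\ell_1-\frac12\ell_2\Big)+\frac92\ln3-\frac76\ell_2-\frac73(1+\ln\kappa)+\frac23\ln\frac23=1.3767\ldots
\end{aligned}
$$

Both are below $\ln3.98=1.3812\ldots$. There are $3n$ vertices, so the average of $\sum_vc(v)$ over the three choices is at most $n\ln3.98$. By Lemma 3.1 and the inequality of arithmetic and geometric means, each maximal independent set is returned with probability at least $3.98^{-n}$. Hence $\beta_2(n)\le3.98^n$.

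**The lower bound for rank two.** We verify the example of [BBKK18]. Take $Q=\mathbb Z_5$ and the edges $(x,y,z)$ with $x+y+z=0$. Three maximal boxes have one empty and two full components. By the Cauchy–Davenport theorem, a box with nonempty components has total size at most six, so all such boxes of size six are maximal.

There are $3\cdot25$ of them with sizes $1,1,4$ in some order, and $6\cdot50$ with sizes $1,2,3$. There are $50$ with sizes $2,2,2$, obtained by choosing the first two components with the same difference up to sign. Thus $\beta_2(5)\ge428$ and $\gamma_2\ge428^{1/5}>3.359$.

**Every rank.** Fix $r-2$ components of a maximal box. Keep the edges that meet all of them, and project these edges to the other three parts. The remaining components form a maximal box of the projection. Hence $\beta_r(n)\le2^{(r-2)n}\beta_2(n)$.

**Large ranks.** Use no late part, and take $\lambda=\kappa/D$ with $D(x)=2-x-x^r$. Put

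$$J=\int_0^1\frac{1-x^r}{D(x)}\,dx,\qquad E=\int_0^1\ln D(x)\,dx .$$

A vertex outside $M$ costs $\kappa J$, and a vertex in $M$ costs $\kappa(1-J)+E-\ln\kappa$.

Splitting the integral at $1-(\ln r)/r$ gives $J=\ln2+O((\ln r)/r)$. Further,

$$E=2\ln2-1+\int_0^1\ln\Big(1-\frac{x^r}{2-x}\Big)dx=2\ln2-1-\frac{\pi^2}{6r}+O(r^{-2}).$$

The second equality follows from $x^{r+1}\le x^r/(2-x)\le x^r$ and $\int_0^1\ln(1-x^m)\,dx=-\sum_{i\ge1}1/(i(im+1))$.

At $\kappa=1$, the two costs thus differ by $O((\ln r)/r)$. The derivative of their difference is $2J-1+1/\kappa$, which exceeds $1$ near $\kappa=1$ for large $r$. So the costs agree for some $\kappa=1+O((\ln r)/r)$. Their common value is

$$\frac{\kappa-\ln\kappa+E}{2}=\ln2-\frac{\pi^2}{12r}+o(1/r).$$

Applying Lemma 3.1 to the $(r+1)n$ vertices gives $\gamma_r\le2^{r+1}e^{-\pi^2/12+o(1)}$. ∎

## 4 Complementation and Language Inclusion of Tree Automata

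An upward algorithm chooses macro-states for the children and computes the macro-state of the parent. A downward algorithm chooses a set of states for the parent and computes constraints on the children. Maximal boxes are the combinations that cannot be improved in either direction. The following example shows that subsumption of macro-states does not give the same saving.

**Example 2.** Take $n\ge2$ states, of which $\lceil n/2\rceil$ are final. A leaf symbol reaches $h=\lfloor n/2\rfloor+1$ states. Two unary symbols generate all permutations of the states, and a binary symbol has the rules $(p,q)\to p$ for all $p,q$. The reachable macro-states are the sets of size $h$, and all of them are accepting. For distinct states $p$ and $q$, some unary context is accepted from $p$ but not from $q$. Hence no simulation relates them, and the universality algorithm of [ACH+10, Hol10] processes all $\binom nh^2=\Omega(4^n/n)$ pairs. ∎

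### 4.1 The Complement Automaton

For $\mathcal B=(\Sigma,Q,\Delta,F)$, let $\overline{\mathcal B}$ have the subsets of $Q$ as states and $Q\setminus F$ as its only final state. Its rules are

$$(S_1,\dots,S_r)\xrightarrow{a}Q\setminus U\qquad\text{for }(S_1,\dots,S_r,U)\in\mathit{Box}(a),$$

together with the $\varepsilon$-rules $P\to P\cup\{q\}$ for $q\notin P$.

**Lemma 4.1.** *A tree $t$ reaches the state $P$ of $\overline{\mathcal B}$ if and only if $\mathcal B(t)\subseteq P$.*

*Proof.* We use induction on $t=a(t_1,\dots,t_r)$. Suppose that a run applies the box $(S_1,\dots,S_r,U)$ at the root. Then $\mathcal B(t_i)\subseteq S_i$ for all $i$, so $\mathcal B(t)\subseteq Q\setminus U$. Subsequent $\varepsilon$-rules only enlarge this set.

Conversely, let $\mathcal B(t)\subseteq P$. Then $(\mathcal B(t_1),\dots,\mathcal B(t_r),Q\setminus P)$ is a box. Extend it to a maximal box $(S_1,\dots,S_r,U)$. By induction, each $t_i$ reaches $S_i$. So $t$ reaches $Q\setminus U\subseteq P$, and from there it reaches $P$ by $\varepsilon$-rules. ∎

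The construction is optimal, by a fooling set argument in the style of [Bir92] applied to rules.

**Theorem 2.** *The complement of an $n$-state TA is accepted by an automaton with $2^n$ states, at most $n2^n$ $\varepsilon$-rules, and at most $\beta_r(n)$ rules per symbol of rank $r$. For all $r\ge2$ and $n\ge1$, there is an $n$-state TA over four symbols such that every automaton for its complement, with or without $\varepsilon$-rules, has at least $\beta_r(n)$ rules for its symbol of rank $r$.*

*Proof.* The first claim follows from Lemma 4.1. For the second, let $Q=F=\mathbb Z_n$, and let $f$ be a symbol of rank $r$ with $\beta_r(n)$ maximal boxes. Add a leaf $e$ that reaches all states, a unary symbol that shifts the states cyclically, and a unary symbol that acts as the identity but has no rule for state $0$.

For every $S\subseteq Q$, some unary context $w_S$ acts as the identity restricted to $S$. It performs $n$ shifts and deletes each unwanted state as it passes $0$. The tree

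$$w_U\big(f(w_{S_1}(e),\dots,w_{S_r}(e))\big)$$

is then rejected exactly when $(S_1,\dots,S_r,U)$ is a box.

For each maximal box, fix an accepting run of a given complement automaton on this tree. Suppose that the runs for two distinct maximal boxes use the same $f$-rule. We can exchange their subruns independently at each child and above $f$. Hence every tuple that takes each component from one of the two boxes is a box. A rule inside their componentwise union would lie inside one of these tuples, so the union is a box too. This contradicts maximality. ∎

In this automaton, all $2^n$ macro-states are reachable and pairwise distinguishable, and each is rejected in some context. A deterministic automaton for the complement therefore needs $2^{rn}$ rules for $f$.

### 4.2 The Inclusion Algorithm

The algorithm explores the product of $\mathcal A$ and $\overline{\mathcal B}$. A *product-state* is a pair $(p,P)$ with $p\in Q_{\mathcal A}$ and $P\subseteq Q_{\mathcal B}$.

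**Algorithm 2: Inclusion checking with maximal boxes**

*Input:* TA $\mathcal A$ and $\mathcal B$.
*Output:* TRUE if $L(\mathcal A)\subseteq L(\mathcal B)$, and FALSE otherwise.

1. Compute $\mathit{Box}(a)$ in $\mathcal B$ for every symbol $a$.
2. For every rule $(p_1,\dots,p_r)\xrightarrow{a}p$ of $\mathcal A$ and every $(S_1,\dots,S_r,U)\in\mathit{Box}(a)$, create the implication $(p_1,S_1)\wedge\dots\wedge(p_r,S_r)\Rightarrow(p,Q_{\mathcal B}\setminus U)$.
3. Create all implications $(p,P)\Rightarrow(p,P\cup\{q\})$ with $q\notin P$.
4. Let $\mathit{Processed}=\emptyset$, and let $\mathit{Next}$ hold the conclusions of the implications without premises.
5. While $\mathit{Next}\neq\emptyset$:
   - Move some $(p,P)$ from $\mathit{Next}$ to $\mathit{Processed}$.
   - If $p\in F_{\mathcal A}$ and $P\cap F_{\mathcal B}=\emptyset$, return FALSE.
   - For each implication whose last unprocessed premise was $(p,P)$, add its conclusion to $\mathit{Next}$ unless it is in $\mathit{Processed}$.
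6. Return TRUE.

**Theorem 3.** *Fix $r\ge1$ and $\varepsilon>0$. Let all ranks be at most $r$, and let $\mathcal B$ have $n$ states. Algorithm 2 decides $L(\mathcal A)\subseteq L(\mathcal B)$ and can be implemented deterministically in time $O((|\mathcal A|+|\mathcal B|)(\gamma_r+\varepsilon)^n)$.*

For $r=2$, this is $O((|\mathcal A|+|\mathcal B|)\,3.99^n)$ by Theorem 1. Universality is the case of a one-state $\mathcal A$, and equivalence of two $n$-state automata takes two calls.

### 4.3 Correctness and Complexity of the Algorithm

The main difficulty is step 1. For $r=2$, running Algorithm 1 $O(n\,3.98^n)$ times finds all maximal boxes with high probability. To obtain a deterministic algorithm with the true base $\gamma_r$, we sparsify the hypergraph and then add its vertices one at a time, as in [LLR80].

**Lemma 4.2.** *For a symbol $a$ of rank $r\ge1$, the set $\mathit{Box}(a)$ can be computed in time $O((\gamma_r+\varepsilon)^n)$.*

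*Proof.* Let $H$ be the hypergraph of $a$, and put $k=r+1$ and $N=kn$. Apply the Sparsification Lemma with a small $\delta$, and discard the results that have an empty edge.

Let $H'$ be a remaining result. Every edge of $H$ is dependent in $H'$, and so contains an edge of $H'$. Delete the edges of $H'$ that lie in no edge of $H$. The independent sets of $H'$ are still independent in $H$, and now every edge of $H'$ meets each part at most once. Every maximal independent set of $H$ is independent in some $H'$, and hence maximal there. It thus suffices to list the maximal independent sets of each $H'$ and test them in $H$.

At most $\delta N$ vertices of $H'$ have degree above $d=kC/\delta$. Order the vertices with these first. Let $H_i$ be the hypergraph induced by the first $i$ vertices, and let $\mathcal M_i$ be its family of maximal independent sets.

*We have $|\mathcal M_i|\le\beta_r(n+1)$.* To see this, fill each part of $H_i$ up to $n$ vertices with isolated vertices. Add one dummy vertex to each part, and complete each edge by the dummies of the parts that it misses. Adding all new vertices to the members of $\mathcal M_i$ gives distinct maximal independent sets of the resulting hypergraph.

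*We can compute $\mathcal M_{i+1}$ from $\mathcal M_i$ when the new vertex $v$ has degree at most $d$.* Let $M\in\mathcal M_{i+1}$, and extend $M\setminus\{v\}$ to some $M'\in\mathcal M_i$. Each $u\in M'\setminus M$ lies in an edge contained in $M\cup\{u\}$. This edge contains $v$, since otherwise it would be contained in $M'$. So $M$ arises from $M'$ by deleting some neighbours of $v$ and possibly adding $v$. This leaves at most $2^{kd+1}$ candidates for each $M'$. We test them all and remove duplicates with a trie.

We treat the initial vertices of high degree by trying all their subsets. The total time is

$$2^{\delta N}\big(2^{\delta N}+\gamma_r^{\,n+1}\big)\,\mathrm{poly}(n),$$

which is $O((\gamma_r+\varepsilon)^n)$ for small enough $\delta$. ∎

*Proof of Theorem 3.* The implications are the rules of the product of $\mathcal A$ and $\overline{\mathcal B}$. By Lemma 4.1, $(p,P)$ is derivable exactly when some tree $t$ has $p\in\mathcal A(t)$ and $\mathcal B(t)\subseteq P$. The loop processes only derivable product-states, each at most once. If it empties $\mathit{Next}$, then $\mathit{Processed}$ is closed under the implications and contains all of them. Hence the algorithm returns FALSE exactly when $L(\mathcal A)\setminus L(\mathcal B)\ne\emptyset$.

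Step 1 is covered by Lemma 4.2 and the monotonicity of $\gamma_r$ in $r$. A leaf symbol has just one maximal box. There are at most $|\Delta_{\mathcal A}|\gamma_r^n+|Q_{\mathcal A}|\,n2^n$ implications. Following [DG84], we keep for each implication the number of its distinct unprocessed premises, and for each product-state the list of implications in which it is a premise. Each implication is then visited at most $r$ times. Factors polynomial in $n$ are absorbed by $\varepsilon$. ∎

## 5 Lower Bounds for Words and Large Ranks

### 5.1 Universality of Word Automata

We encode satisfiability with one state per variable and only $o(N)$ further states. As in [MS72], the automaton accepts every word that contains an error. An active state means that its variable has been set to true. A word can set a variable or claim that it has not been set, and a false claim is an error. Variables are never unset, so the assignment must stay constant during one of $N+1$ passes over the clauses.

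**Theorem 4.** *Under SETH, there is no $\varepsilon>0$ such that universality of $n$-state nondeterministic word automata over two letters is decidable in time $O((2-\varepsilon)^n)$.*

Consider a $k$-CNF formula with variables $z_0,\dots,z_{N-1}$ and clauses $C_0,\dots,C_{m-1}$, where $m=O(N)$. By adding $O(\sqrt N)$ variables and repeating clauses and literals, we may assume that $N=p(p+1)$, that $m=q(q+1)$, and that each clause lists exactly $k$ literals. Let $s$ be the least odd number with $s^3\ge(N+1)m$.

We first work over the alphabet $\{0,1,\#,+,-\}$. A *record* is a word in $0^*\,\#\,\{0,1\}^L\,\{+,-\}$, where $L=O(\log N)$ is large enough to hold the five fields below. A *script* is a nonempty sequence of records, numbered $j=0,1,\dots$. Let $\pi_j$ be the number of letters of the script that precede the sign of record $j$. The *literal* of this record is $z_{\pi_j\bmod N}$, with that sign. A script is *valid* if the following hold.

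- **(V1)** Its number of records is divisible by $s(s+1)(s+2)$.
- **(V2)** The first four binary fields of record $j$ hold $\pi_j\bmod p$, $\pi_j\bmod(p+1)$, $j\bmod q$ and $j\bmod(q+1)$.
- **(V3)** The fifth field, read modulo $k$, selects a literal of $C_{j\bmod m}$ that equals the literal of the record.

**Lemma 5.1.** *An automaton with $O(N^{3/4}\log N)$ states, accepting exactly the words that are not valid scripts, can be built in polynomial time.*

*Proof.* We take a union of automata, one for each kind of error. A deterministic automaton with $O(L)$ states detects words that are not scripts. The numbers $s,s+1,s+2$ are pairwise coprime, so three cycles counting the letters $\#$ detect a violation of (V1). They have $O(N^{2/3})$ states.

For each modulus in (V2), a cycle counts letters or records. On reading $\#$, each state of the cycle may also enter its own path of $O(L)$ states, which detects a wrong field. This takes $O(\sqrt N\,L)$ states.

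Given (V2), the last three fields determine the selected literal, by the Chinese remainder theorem. Condition (V3) then amounts to three tests, which compare this literal with the first field, the second field and the sign. Each test reads $h\le\frac32\log_2N+O(1)$ two-valued positions at fixed distances from $\#$. To detect a failed test, an automaton guesses the record and stores the first $\lceil h/2\rceil$ values. It replaces them by a guess of the remaining values for which the test fails, and then verifies the guess. This takes $O(L\,2^{h/2})=O(N^{3/4}\log N)$ states. ∎

*Proof of Theorem 4.* Extend the automaton of Lemma 5.1 by an initial state $\iota$ and a final state $\top$, both looping on all letters, and by *data states* $d_0,\dots,d_{N-1}$. Among the new states, only $\iota$ is initial and only $\top$ is final. Every letter takes $d_i$ to $d_{i-1}$, with indices modulo $N$. Add the transitions

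$$\iota\xrightarrow{+}d_{N-1},\qquad d_0\xrightarrow{-}\top .$$

After $\pi$ letters of a script, $d_{i-\pi}$ is active exactly when some completed record has the positive literal $z_i$. Hence a word is rejected exactly when it is a valid script in which no literal $\neg z_i$ comes after $z_i$.

If the formula is satisfiable, choose a true literal in each clause. We can give each record the chosen literal of its clause by adjusting the number of leading zeros. This yields a rejected word.

Conversely, take a rejected word. By (V1), it begins with $N+1$ rounds of $m$ records each. The set of variables that have appeared positively grows in at most $N$ rounds, so it equals a fixed set $X$ throughout some round. In that round, the variables of positive literals lie in $X$ and those of negative literals lie outside $X$. By (V3), making exactly the variables in $X$ true satisfies every clause.

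To obtain two letters, encode $0,1,\#,+,-$ as $a,ba,b^2a,b^3a,b^4a$, respectively. Each data state loops on $b$ and moves on $a$. A path reading $b^4$ leads from $d_0$ to $\top$, which loops on both letters. In an encoded word, this path can be completed only within the code of $-$. Every other state gets four auxiliary states that count the letters $b$ and decode the next symbol. Finally, a component of constant size accepts all words that are not encodings. The result has $N+O(N^{3/4}\log N)$ states, and it is universal exactly when the formula is unsatisfiable.

Together with sparsification, an $O((2-\varepsilon)^n)$ algorithm would solve $k$-SAT in time $2^{\delta N}(2-\varepsilon)^{N+o(N)}$ for all $k$ and $\delta>0$. Choosing $\delta$ small in terms of $\varepsilon$ contradicts SETH. ∎

### 5.2 Tree Automata of Large Rank

**Theorem 5.** *Under SETH, for every $\varepsilon>0$ there is an $r$ such that universality of $n$-state TA of rank at most $r$ has no $O(2^{(1-\varepsilon)rn})$ algorithm.*

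*Proof.* Suppose that such algorithms exist for all $r$, and fix $k$ and a small $\delta$. By sparsifying and then trying all values of the at most $\delta N$ most frequent variables, we reduce $k$-SAT to $2^{2\delta N}$ formulas in which each variable occurs a bounded number of times.

Choose an even $b$ and an integer $b'$ with $\binom b{b/2}\ge2^{b'}$ and $b\le(1+\delta)b'$. Split the variables into groups of size at most $b'$, all but one of them full. Give each group a block of $b$ points, and map the $b/2$-subsets of the block onto the assignments of the group. This uses $N'\le(1+\delta)N+b$ points. We *forbid*:

- every subset of a block with $b/2+1$ points;
- for each clause, every union of $b/2$-subsets, one from each block that the clause touches, that falsifies the clause.

The formula is satisfiable exactly when some set of $N'/2$ points has no forbidden subset.

Each point shares forbidden sets with fewer than $r$ other points, for a constant $r$. A graph of maximum degree less than $r$ has a proper $r$-colouring whose classes differ in size by at most one, and it can be found in polynomial time [KKMS10]. So we can split the points into $r$ classes, none of which meets a forbidden set twice. Pad the classes to size $n'=\lceil N'/r\rceil$ with points that are forbidden as singletons, and identify each class with $\{1,\dots,n'\}$.

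For each of the polynomially many vectors $(h_1,\dots,h_r)\in\{0,\dots,n'\}^r$ with sum $N'/2$, build a TA with states $1,\dots,n',*,\top$, where only $\top$ is final. A leaf $e_i$ reaches $*$ and $1,\dots,h_i$. Two unary symbols fix $*$ and generate all permutations of $1,\dots,n'$. A symbol $f$ of rank $r$ has one rule into $\top$ for each forbidden set. Its $i$th argument is the point of that set in class $i$, or $*$ if there is none. Add $O(r)$ states that accept all trees not of the form $f(w_1(e_1),\dots,w_r(e_r))$ with unary contexts $w_i$.

This automaton rejects some tree exactly when one can choose $h_i$ points from each class $i$ without covering a forbidden set. It has $N'/r+O(1)$ states. Thus $k$-SAT is solvable in time $2^{(2\delta+(1-\varepsilon)(1+\delta))N}\mathrm{poly}(N)$ for every $k$. For small $\delta$, this contradicts SETH. ∎

## 6 Conclusions and Future Directions

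### 6.1 A Summary of the Contributions

For every rank $r\ge2$, tree automata can be complemented and tested for inclusion exponentially faster than the table of the subset construction can be written down. The worst-case number of rules per symbol in a complement with $\varepsilon$-rules is exactly $\beta_r(n)$, and inclusion can be decided at essentially that cost. For word automata, the base $2$ is optimal under SETH.

### 6.2 Further Directions

We have not determined $\gamma_2$, and the proved saving for binary trees is small. The value may well be close to the lower bound $3.359$. Theorem 2 limits complement automata and not arbitrary algorithms, so the best base for inclusion on binary trees could lie anywhere between $2$ and $\gamma_2$ under SETH.

All our bounds concern the worst case, and we have made no experiments. A practical version would have to generate boxes on demand and combine them with antichains and simulations.

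## Bibliography

- **[ACH+10]** P. A. Abdulla, Y.-F. Chen, L. Holík, R. Mayr, T. Vojnar. When simulation meets antichains. *TACAS*, 2010.
- **[BBKK18]** A. Bazin, L. Beaudou, G. Kahn, K. Khoshkhah. Bounding the number of minimal transversals in tripartite 3-uniform hypergraphs. arXiv:1807.09030.
- **[BHH+08]** A. Bouajjani, P. Habermehl, L. Holík, T. Touili, T. Vojnar. Antichain-based universality and inclusion testing over nondeterministic finite tree automata. *CIAA*, 2008.
- **[Bir92]** J.-C. Birget. Intersection and union of regular languages and state complexity. *Inf. Process. Lett.* 43, 1992.
- **[BMO23]** J. Balun, T. Masopust, P. Osička. Speed me up if you can: conditional lower bounds on opacity verification. *MFCS*, 2023.
- **[DDHR06]** M. De Wulf, L. Doyen, T. A. Henzinger, J.-F. Raskin. Antichains: a new algorithm for checking universality of finite automata. *CAV*, 2006.
- **[DG84]** W. F. Dowling, J. H. Gallier. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. *J. Logic Programming* 1, 1984.
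- **[FK17]** H. Fernau, A. Krebs. Problems on finite automata and the exponential time hypothesis. *Algorithms* 10, 2017.
- **[GAK15]** J. P. Gallagher, M. Ajspur, B. Kafle. Optimised determinisation and completion of finite tree automata. Preprint, 2015.
- **[HLŠV11]** L. Holík, O. Lengál, J. Šimáček, T. Vojnar. Efficient inclusion checking on explicit and semi-symbolic tree automata. *ATVA*, 2011.
- **[Hol10]** L. Holík. *Simulations and Antichains for Efficient Handling of Finite Automata.* PhD thesis, Brno University of Technology, 2010. arXiv:1706.03208.
- **[HVP05]** H. Hosoya, J. Vouillon, B. C. Pierce. Regular expression types for XML. *ACM TOPLAS* 27, 2005.
- **[IP01]** R. Impagliazzo, R. Paturi. On the complexity of $k$-SAT. *J. Comput. Syst. Sci.* 62, 2001.
- **[IPZ01]** R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
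- **[KKMS10]** H. A. Kierstead, A. V. Kostochka, M. Mydlarz, E. Szemerédi. A fast algorithm for equitable coloring. *Combinatorica* 30, 2010.
- **[LLR80]** E. L. Lawler, J. K. Lenstra, A. H. G. Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. *SIAM J. Comput.* 9, 1980.
- **[LT08]** Z. Lonc, M. Truszczyński. On the number of minimal transversals in 3-uniform hypergraphs. *Discrete Math.* 308, 2008.
- **[LW95]** F. Lehmann, R. Wille. A triadic approach to formal concept analysis. *ICCS*, 1995.
- **[MS72]** A. R. Meyer, L. J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. *SWAT*, 1972.
- **[PPZ99]** R. Paturi, P. Pudlák, F. Zane. Satisfiability coding lemma. *Chicago J. Theor. Comput. Sci.*, 1999.
- **[TW68]** J. W. Thatcher, J. B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. *Math. Systems Theory* 2, 1968.
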